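\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\aa}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Lines on pairs of quadrics]{A short proof of the Hasse principle\\
for lines on pairs of quadrics}
\author{Claude}
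\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D72 (11E12, 14G05, 14G12)}

\begin{document}
\begin{abstract}
Browning, Chan and Rome have shown that a smooth intersection of two
quadrics in $n\geq11$ variables over a number field contains a line as
soon as it contains one over each real completion, and that its lines
satisfy weak approximation. We give a short proof, which does not use
the Hasse principle for general pairs of quadrics in eight or nine
variables.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $k$ is a number field and
\[
 X=\{Q_0=Q_1=0\}\subset\PP^{n-1}_k
\]
is a smooth complete intersection of two quadrics. The $r$-planes
contained in $X$ form a projective scheme $F_r(X)$. Our aim is to give
a simpler proof of the following result of Browning, Chan and Rome
\cite[Theorem~1.1]{bcr}.

\begin{theorem}\label{thm:main}
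Assume that $n\geq11$. Then $X$ contains a line over $k$ if and only if
it contains a line over $k_v$ for each real place $v$. In that case
$F_1(X)(k)$ is dense in $F_1(X)(\A_k)$. Thus the Hasse principle and
weak approximation hold for $F_1(X)$.
\end{theorem}

Their induction on $r$ then recovers \cite[Corollary~1.2]{bcr}.

\begin{corollary}\label{cor:planes}
For $r\geq1$ and $n\geq3r+8$, the conclusions of Theorem~\ref{thm:main}
hold with $r$-planes in place of lines and $F_r(X)$ in place of $F_1(X)$.
\end{corollary}

The paper \cite{bcr} also contains a conditional result for $n\geq8$
and an independent theorem on cubic hypersurfaces, neither of which is
considered here.

The proof in \cite{bcr} rests on the Hasse principle for points on a
smooth intersection of two quadrics. This is due to
Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{css} in nine or
more variables and to Heath-Brown \cite{hb} in eight. The hard step in
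eight variables is the local problem of finding a conic on the
intersection. Heath-Brown solves it by a long analysis of minimised
models. Colliot-Th\'el\`ene \cite{ct} solves it using Lichtenbaum's
theorem on curves of genus one, and then applies Salberger's theorem
\cite{sal93} on intersections containing a conic. Wei \cite{wei} has
recently reached seven variables, by finding a conic over an extension
of odd degree. Weak approximation for $F_1(X)$ is taken in \cite{bcr}
from work of Ji and Suzuki \cite{js}. We shall not assume any of these
theorems.

As in \cite{bcr}, we choose a point $a\in X(k)$ and consider the variety
$Y_a$ of lines on $X$ through $a$, which is an intersection of two
quadrics in $n-3$ variables. Two observations simplify the rest.

First, one needs a finite set of places, independent of $a$, outside
which $Y_a$ has local points. In \cite{bcr} this is obtained by proving
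that every $Y_a$, singular or not, is geometrically integral in odd
characteristic, and then applying the Lang--Weil estimate uniformly in
families. We note instead that \emph{if $X$ contains a plane, then each
of its points lies on a line}, and that $X$ contains a plane over almost
every completion.

Secondly, \emph{the freedom to move $a$ removes the local problem in
eight variables}. A $p$-adic form of rank $8$ with nonsquare determinant
splits off three hyperbolic planes \cite[Lemma~2.3]{hb}. A fixed pencil
need not contain such a form. For us, however, the relevant determinant
is a quadratic form in $a$, and we can make it a nonsquare by sliding
$a$ along a local line. This reduces matters to a special case of
Salberger's theorem. The reduction is made in Section~\ref{sec:lines},
and the special case is proved directly in Section~\ref{sec:conic}.

Beyond textbook results, we use only the facts in
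Proposition~\ref{prop:inputs}, all of which also underlie \cite{bcr}.
The deepest is the bound for the $u$-invariant of $k_v(t)$. Here, as
there, it serves only to supply lines at the finite places.

\subsection*{Attribution}
The use of $Y_a$ comes from \cite{bcr}, and the plan of looking for a
conic from \cite{css,hb,ct}. The signature argument in
Section~\ref{sec:lines} goes back to Mordell and Swinnerton-Dyer; see
\cite{sd}. Section~\ref{sec:conic} contains no new result. Its
construction of a point of odd degree is a form of Salberger's device
\cite{sal88,cssd}, made explicit for a single irreducible quartic, and
its proof of weak approximation follows the method of
\cite[Theorem~3.11]{css}.

\section{Lines on pairs of quadrics}\label{sec:lines}

\subsection{Preliminaries}

We write $B_i$ for the symmetric bilinear form attached to $Q_i$, so
that $B_i(\xx,\xx)=Q_i(\xx)$, and $H$ for the hyperbolic plane. If $Q$
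is a nonsingular quadratic form over $k$, then $i(Q)$ and $i_v(Q)$
denote its Witt indices over $k$ and $k_v$. The Hasse--Minkowski theorem
gives $i(Q)=\min_v i_v(Q)$. At a finite place the anisotropic part of
$Q$ has rank at most $4$, and it has square determinant if its rank is
$4$. At almost all places its rank is at most $2$. For these facts see
\cite[Chapter~VI]{lam}.

Three standard facts about local points will be used freely
\cite[\S\S3.5 and 7.7]{poonen}. A smooth morphism is open on
$k_v$-points. On a smooth geometrically integral variety, any
$k_v$-point can be moved slightly into a given nonempty Zariski open
set. A geometrically integral $k$-variety has $k_v$-points for almost
all $v$.

\begin{proposition}\label{prop:inputs}
The following statements hold.
\begin{enumerate}
\item The binary form $\det(sQ_0+tQ_1)$ has $n$ distinct roots. Hence
each member of the pencil has rank at least $n-1$.
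\item If $n\geq2r+4$, then $F_r(X)$ is smooth and geometrically
integral, of dimension $(r+1)(n-2r-3)$.
\item Two quadratic forms $q_0,q_1$ over a field $K$ of characteristic
zero vanish on a common $d$-dimensional space if and only if $q_0+tq_1$
vanishes on a $d$-dimensional space over $K(t)$.
\item If $v$ is finite, then every quadratic form over $k_v(t)$ in at
least nine variables is isotropic.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) see \cite[Proposition~2.1]{reid}, and for (2) see Kuznetsov's
appendix \cite[Lemmas~A.3 and~A.4]{ct}. Part (3) is the Amer--Brumer
theorem \cite{amer,brumer}; see \cite[Proposition~2.3]{ct}. Part (4) is
due to Leep \cite[Theorem~3.4]{leep}, and to Parimala and Suresh
\cite{ps} when $v\nmid2$.
\end{proof}

The next result will be proved in Section~\ref{sec:conic}.

\begin{proposition}\label{prop:conic}
Let $m\geq8$ and let $Y=\{Q_0=Q_1=0\}\subset\PP^{m-1}_k$ be a smooth
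complete intersection, where $Q_0$ is nonsingular and $i(Q_0)\geq3$. If
$m=8$, assume also that $\det Q_0$ is not a square in $k$. Then the
Hasse principle and weak approximation hold for $Y$.
\end{proposition}

For the rest of this section $n\geq11$. At a real place, the signature
of $Q_0\cos\vartheta+Q_1\sin\vartheta$ jumps by at most $2$ across each
singular member, and it changes sign when $\vartheta$ increases by
$\pi$. So it is $0$ or $\pm1$ on some open interval. By weak
approximation on $\PP^1$, we may choose the generators of the pencil so
that $Q_0$ is nonsingular and has such a signature at every real place.
Then
\begin{equation}\label{eq:index}
 i_v(Q_0)\geq5\quad
 \text{for all archimedean $v$ and almost all finite $v$,}
\end{equation}
while $i_v(Q_0)\geq4$ for every $v$. In particular,
Proposition~\ref{prop:conic} applies to $X$.

\subsection{The lines through a point}

Let $K$ be an extension of $k$ and let $a=[\aa]\in X(K)$. Both $Q_0$ and
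$Q_1$ induce forms on the $(n-3)$-dimensional space
\[
 E_a=\{\yy\in K^n:B_0(\aa,\yy)=B_1(\aa,\yy)=0\}/K\aa.
\]
Let $Y_a\subset\PP(E_a)$ be their common zero scheme, and let $R_a$ be
the form induced by $Q_0$. Then $Y_a$ is the fibre above $a$ of the
projection to $X$ from
\[
 I=\{(a,\ell)\in X\times F_1(X):a\in\ell\}.
\]
This projection is surjective, because two quadrics in $\PP^{n-4}$
always meet. As a $\PP^1$-bundle over $F_1(X)$, the variety $I$ is
smooth and geometrically integral of dimension $2n-9$. By generic
smoothness, $I\to X$ is smooth of relative dimension $n-6$ over a
nonempty open set $U\subset X$. Hence $Y_a$ is a smooth complete
intersection for $a\in U$.

\begin{lemma}\label{lem:plane}
If $X$ contains a plane $\Pi$ over $K$, then $Y_a(K)\ne\varnothing$ for
all $a\in X(K)$.
\end{lemma}

\begin{proof}
This is clear if $a\in\Pi$. Otherwise the two linear equations
$B_0(\aa,\yy)=B_1(\aa,\yy)=0$ have a solution in $\Pi(K)$, and the line
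joining it to $a$ lies on $X$.
\end{proof}

Define a linear map $T$ by $B_1(\xx,\yy)=B_0(T\xx,\yy)$, and a quadratic
form $D$ by
\[
 D(\xx)=-\det(Q_0)\,Q_0(T\xx).
\]

\begin{lemma}\label{lem:det}
The restriction of $D$ to a general line of $X$ is nonsingular. If
$a\in X(k)$ and $D(\aa)\ne0$, then $R_a$ has determinant $D(\aa)$ up to
nonzero squares, and $i_v(R_a)\geq i_v(Q_0)-2$ for every $v$.
\end{lemma}

\begin{proof}
Since $F_1(X)$ is geometrically integral, one example over $\overline k$
proves the first claim. The eigenvalues $d_i$ of $T$ are distinct, so in
suitable coordinates $Q_0,Q_1$ and $Q_0\circ T$ are $\sum x_i^2$,
$\sum d_ix_i^2$ and $\sum d_i^2x_i^2$. Take a point of $X$ supported on
$x_1,x_2,x_3$ and another supported on $x_4,x_5,x_6$. They are
orthogonal for all three forms, so they span a line of $X$. By
Vandermonde's determinant, $D$ vanishes at neither point.

For the second claim, let $\aa^\perp$ be the orthogonal space of $\aa$
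for $Q_0$. It contains the anisotropic vector $T\aa$, whose orthogonal
complement in $\aa^\perp/k\aa$ is $E_a$. Therefore
$Q_0\cong H\perp\langle Q_0(T\aa)\rangle\perp R_a$, and the claim
follows.
\end{proof}

\subsection{Completion of the argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $X$ has a line at every real place. By
Proposition~\ref{prop:inputs}, it then has one at every place: for
finite $v$ the form $Q_0+tQ_1$ has Witt index at least $(n-8)/2>1$ over
$k_v(t)$. It now suffices to take a finite set $S$ of places, with
nonempty open sets $\Omega_v\subset F_1(X)(k_v)$ for $v\in S$, and to
find a $k$-line lying in every $\Omega_v$. On enlarging $S$, we may
assume that it contains the archimedean places and at least one finite
place, and that for $v\notin S$ we have $i_v(Q_0)\geq5$ and
$F_2(X)(k_v)\ne\varnothing$.

For $v\in S$, let $A_v$ be the set of $a\in U(k_v)$ that lie on a line
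from $\Omega_v$ and for which $D(\aa)$ is nonzero, and is moreover a
nonsquare if $v$ is finite. This set is open. To see that it is
nonempty, choose $\ell\in\Omega_v$ which meets $U$ and on which $D$ is
nonsingular. All but finitely many points of $\ell$ lie in $U$ and have
$D\ne0$. For finite $v$, the nonzero values of the binary form $D|_\ell$
form a coset of a subgroup of index at most $2$ in $k_v^\times$, whereas
the squares have index at least $4$. So $D$ is a nonsquare on a nonempty
open subset of $\ell(k_v)$.

Proposition~\ref{prop:conic}, applied to $X$, gives $a\in X(k)$ lying in
every $A_v$. The variety $Y_a$ is smooth. It has a $k_v$-point belonging
to $\Omega_v$ for each $v\in S$, and it has $k_v$-points for $v\notin S$
by Lemma~\ref{lem:plane}. By Lemma~\ref{lem:det}, $\det R_a$ is a
nonsquare at each finite place of $S$, and so also in $k$. As $R_a$ has
rank at least $8$, we get $i_v(R_a)\geq3$ at these places. At every
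other place $i_v(R_a)\geq i_v(Q_0)-2\geq3$. Hence $i(R_a)\geq3$, and
Proposition~\ref{prop:conic}, applied to $Y_a$, gives the required line.
\end{proof}

\begin{remark}
If one quotes \cite{css,hb} in place of Proposition~\ref{prop:conic}, as
is done in \cite{bcr}, then Section~\ref{sec:conic},
Lemma~\ref{lem:det} and \eqref{eq:index} can all be dropped. What remains
is Lemma~\ref{lem:plane}, followed by weak approximation on $X$ and on
$Y_a$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:planes}]
We argue by induction, taking $r\geq2$. Suppose that $X$ has an
$r$-plane at every real place. Since $(n-8)/2\geq r+1$, it has one at
every place by Proposition~\ref{prop:inputs}. Take nonempty open sets
$\Omega_v\subset F_r(X)(k_v)$, for $v$ in a nonempty finite set $S$
containing the real places. The universal $r$-plane over $F_r(X)$ maps
dominantly to $X$, with fibres $F_{r-1}(Y_a)$, and we shrink $U$ so that
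this map is smooth over $U$. The points of $U(k_v)$ lying on a member of
$\Omega_v$ then form a nonempty open set. By
Proposition~\ref{prop:conic}, some $a\in X(k)$ lies in all of these
sets. Now apply the induction hypothesis to $Y_a$, which has
$n-3\geq3(r-1)+8$ variables.
\end{proof}

\section{Pairs of quadrics containing a conic}\label{sec:conic}

In this section $Y$ is as in Proposition~\ref{prop:conic} and has points
over every completion of $k$.

\subsection{A family of conics}

Choose a $3$-dimensional space on which $Q_0$ vanishes, with coordinates
$\xx$, and let $C$ be the restriction of $Q_1$ to it. If $C$ is singular
then $Y(k)\ne\varnothing$, so until Section~\ref{sec:end} we assume that
$C$ is nonsingular. As $Q_0$ is nonsingular, the $Q_1$-orthogonal
complement of our space has coordinates $\ww=(\yy,\zz)$, with
$\yy\in k^3$ and $\zz\in k^{m-6}$, in which
\[
 Q_0=2C(\xx,\yy)+2f(\ww),\qquad Q_1=C(\xx)+g(\ww).
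\]
Here $f,g$ are quadratic forms and $C(\xx,\yy)$ is the bilinear form of
$C$. Put $\varphi(\zz)=f(\mathbf0,\zz)$. Then $Q_0\cong3H\perp2\varphi$,
where $2\varphi$ is the scalar multiple. By hypothesis $\varphi$ either
has rank at least $3$ or is an anisotropic binary form, so it is
irreducible over $k$.

For each $\ww\neq\mathbf0$, define $\Gamma_\ww\subset\PP^3$ by
\[
 C(\xx,\yy)+x_0f(\ww)=C(\xx)+x_0^2g(\ww)=0.
\]
A point $[x_0:\xx]$ of $\Gamma_\ww$ gives the point $[\xx:x_0\ww]$ of
$Y$. The matrix of the quadratic equation, bordered by the coefficients
of the linear one, has determinant $-\det(C)\Delta(\ww)$, where
\[
 \Delta(\ww)=f(\ww)^2+g(\ww)C(\yy).
\]
Thus $\Gamma_\ww$ is a smooth conic when $\Delta(\ww)\ne0$. It has good
reduction, and hence a local point, at any finite place where $\ww$ and
the coefficients of $C,f,g$ are integral and $2\det(C)\Delta(\ww)$ is a
unit. Scaling $\ww$ does not change $\Gamma_\ww$ up to isomorphism.

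\begin{lemma}\label{lem:irred}
The quartic form $\Delta$ is irreducible over $k$.
\end{lemma}

\begin{proof}
Suppose that $\Delta=G_1G_2$ is a nontrivial factorisation. Since
$\Delta(\mathbf0,\zz)=\varphi^2$, both factors are quadratic, and we may
assume that $G_i(\mathbf0,\zz)=\varphi$. Let $L$ be the fraction field
of $k[\yy]/(C(\yy))$. As $k$ is algebraically closed in $L$, the form
$\varphi$ stays irreducible in $L[\zz]$. In this ring $f,G_1,G_2$ all
have leading form $\varphi$, so they are irreducible, and $G_1G_2=f^2$
forces $G_1=G_2=f$. Hence $G_i=f+\alpha_iC(\yy)$ in $k[\ww]$, with
$\alpha_i\in k$. It follows that
$g=(\alpha_1+\alpha_2)f+\alpha_1\alpha_2C(\yy)$. But then
$2Q_1-(\alpha_1+\alpha_2)Q_0$ involves only $\xx$ and $\yy$, and so has
rank at most $6<m-1$. This contradicts
Proposition~\ref{prop:inputs}(1).
\end{proof}

Call a vector $\ww$ over $k_v$ \emph{good} if $\Delta(\ww)\ne0$ and
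$\Gamma_\ww(k_v)\ne\varnothing$. This is an open condition.

\begin{lemma}\label{lem:pencil}
There exist $\ww_0,\ww_1\in k^{m-3}$ such that
$P(s)=\Delta(\ww_1+s\ww_0)$ is irreducible of degree $4$, and such that
at each place $v$ the vector $\ww_1+s\ww_0$ is good for some $s\in k_v$.
\end{lemma}

\begin{proof}
If $\Delta(\ww)\ne0$ and $\yy\ne\mathbf0$, then $\Gamma_\ww$ has
geometric points with $x_0\ne0$. So $\Delta$ does not vanish identically
on $Y$. At each place, therefore, $Y$ has a point $[\xx:\ww]$ with
$\Delta(\ww)\ne0$, and this $\ww$ is good.

Take any $\ww_0$ with $\Delta(\ww_0)\ne0$. It is good outside a finite
set $S_0$ of places. By Lemma~\ref{lem:irred}, $\Delta(\ww+s\ww_0)$ is
irreducible in $k[\ww,s]$. Hilbert's irreducibility theorem is
compatible with approximation at finitely many places
\cite[\S\S3.3--3.5]{serre}, so we can find $\ww_1$ which is good at all
places of $S_0$ and makes $P$ irreducible. Now take $s=0$ if $v\in S_0$,
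and take $|s|_v$ large otherwise.
\end{proof}

\subsection{A point of odd degree}

Write $\Gamma(s)=\Gamma_{\ww_1+s\ww_0}$.

\begin{lemma}\label{lem:odd}
There is an algebraic number $\sigma$ of odd degree over $k$ such that
$\Gamma(\sigma)$ is smooth and has a point over $k(\sigma)$.
\end{lemma}

\begin{proof}
Let $\theta$ be a root of $P$. Choose a finite set $S$ of places,
including the archimedean ones, such that $C,f,g,\ww_0,\ww_1$ are
defined over the ring $\OO$ of $S$-integers, and such that
$2\det(C)\Delta(\ww_0)$ and the discriminant of $P$ are units in $\OO$.
Then $\OO[\theta]=\OO[s]/(P)$ is the integral closure of $\OO$ in
$k(\theta)$.

By weak approximation there is $s_0\in k$ such that $\ww_1+s_0\ww_0$ is
good at every $v\in S$. For such $v$, the conic $\Gamma(\sigma)$ has a
point over $k_v(\sigma)$ whenever $\sigma\in\overline{k_v}$ is close
enough to $s_0$. Indeed, we can diagonalise $\Gamma(s)$ over the local
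ring at $s_0$, with coefficients $c_i(s)$ say, and the ratios
$c_i(\sigma)/c_i(s_0)$ are then squares in $k_v(\sigma)$.

Let $\lambda\in\OO[s]$ be a linear polynomial vanishing at $s_0$. By
Dirichlet's theorem on primes in ray classes, there is a generator
$\varpi$ of a maximal ideal of $\OO[\theta]$ such that
$\varpi/\lambda(\theta)^9$ is totally positive and as close to $1$ as we
please at the finite places above $S$. Write
$\varpi=\lambda(\theta)^9+\rho(\theta)$, where $\rho\in\OO[s]$ has degree
at most $3$. The coefficients of $\rho$ are small at the finite places
of $S$. Having fixed $\rho$, take a large positive integer $N$ which is
also small at these places, and put
\[
 h=\lambda^9+\rho+N\lambda P^2\in\OO[s].
\]
This polynomial has degree $9$, so it has a root $\sigma$ of odd degree
over $k$. Since $P$ is an irreducible quartic, $P(\sigma)\ne0$. We
examine the smooth conic $\Gamma(\sigma)$ at each noncomplex place $u$
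of $K=k(\sigma)$, lying above a place $v$ of $k$.

If $v\in S$ is finite, then $h$ is $v$-adically close to $\lambda^9$.
Thus $\sigma$ is close to $s_0$, and the conic has a $K_u$-point.

If $u$ is real, consider the function
$\psi=(\lambda^9+\rho)/(\lambda P^2)$ on $k_v=\mathbb R$. It is bounded
near infinity. It tends to $+\infty$ at each real root of $P$, because
$\varpi/\lambda(\theta)$ is totally positive. So $\psi$ is bounded below
outside any given neighbourhood of $s_0$. Either $\sigma=s_0$ or
$\psi(\sigma)=-N$, and so $\sigma$ is again close to $s_0$ when $N$ is
large.

Now let $v\notin S$. If $\sigma$ is not integral at $u$, then
$\Gamma(\sigma)\cong\Gamma_{\ww_0+\ww_1/\sigma}$ has good reduction. The
reduction is also good if $\sigma$ is integral and $P(\sigma)$ is a
unit. In the remaining case the valuation ring of $u$ contains
$\OO[\sigma]$, and its maximal ideal contains $P(\sigma)$. Then
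$\OO[\sigma]/(P(\sigma))$ is a nonzero quotient of the field
\[
 \OO[s]/(P,h)=\OO[\theta]/(\varpi),
\]
so $P(\sigma)$ generates a maximal ideal of $\OO[\sigma]$. The
localisation at this ideal is a Noetherian local domain with nonzero
principal maximal ideal. It is therefore a discrete valuation ring of
$K$, and it must be the valuation ring of $u$. Hence this case occurs
for at most one $u$.

Thus $\Gamma(\sigma)$ has points at all places of $K$ but at most one.
By Hilbert reciprocity there is no exception, and the Hasse--Minkowski
theorem gives a $K$-point.
\end{proof}

\subsection{Conclusion}\label{sec:end}

\begin{proof}[Proof of Proposition~\ref{prop:conic}]
Either $C$ is singular or Lemma~\ref{lem:odd} applies. In both cases $Y$
has a point over an extension $K/k$ of odd degree. So $Q_0+tQ_1$ is
isotropic over $K(t)$, and hence over $k(t)$ by Springer's theorem on
extensions of odd degree \cite[Chapter~VII]{lam}.
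Proposition~\ref{prop:inputs}(3) now gives a point $[\aa]\in Y(k)$.

For weak approximation, let points $[\bb_v]\in Y(k_v)$ be given at
finitely many places, including all real ones. As $Y$ lies in no
hyperplane, we may move them slightly so that $B_1(\aa,\bb_v)\ne0$ and
$Q_0+t_vQ_1$ is nonsingular, where
$t_v=-B_0(\aa,\bb_v)/B_1(\aa,\bb_v)$. Then $\bb_v$ is a nonsingular
solution of
\begin{equation}\label{eq:wa}
 (B_0+tB_1)(\aa,\bb)=(Q_0+tQ_1)(\bb)=0
\end{equation}
for $t=t_v$. Choose $t\in k$ close to each $t_v$. By the implicit
function theorem, \eqref{eq:wa} still has a nonsingular solution near
each $\bb_v$. These equations define a quadric cone of rank $m-2\geq5$
in a hyperplane. By the Hasse--Minkowski theorem and weak approximation
for quadrics, there is a solution $\bb\in k^m$ close to every $\bb_v$.
The form $Q_0+tQ_1$ vanishes on the span of $\aa$ and $\bb$, and $Q_1$
vanishes at
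\[
 \bb-\frac{Q_1(\bb)}{2B_1(\aa,\bb)}\,\aa.
\]
This vector therefore defines a point of $Y(k)$. It is close to each
$\bb_v$, because $Q_1(\bb_v)=0$.
\end{proof}

\end{document}
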